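\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pee}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\past}{\mathrm{past}}
\newcommand{\QED}{\hspace*{\fill}\rule{2mm}{2mm}\medskip}
\newcommand{\proof}{\noindent{\bf Proof:} }

\begin{document}
\title{{\bf Critical Exponents for Waves of the Abelian Sandpile Model
on the Square Lattice}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotesize
\begin{quote}
{\bf Abstract:} We add one grain to the stationary abelian sandpile on
$\Z^2$. We show that the first wave of topplings reaches distance $r$ with
probability $r^{-3/4+o(1)}$, and has more than $t$ sites with probability
$t^{-3/8+o(1)}$. The same exponents hold for the first $k$ waves, for the
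last $k$ waves, and for entire avalanches with at most $k$ waves, whenever
$k$ is fixed or grows sublogarithmically.
\end{quote}
\normalsize

\section{Introduction}
A stationary state is called critical when its response to a small local
disturbance has no typical size and is distributed according to a power law.
The sandpile of Bak, Tang and Wiesenfeld \cite{BTW} was proposed as a system
which finds such a state without any tuning. To turn this claim into a
theorem one needs first an infinite volume model, and then the tails of its
avalanches.

Maes, Redig and Saada \cite{MRS} carried out the infinite volume construction
on the Bethe lattice, where the avalanches are known explicitly, and singled
out dimension two as especially problematic. The stationary measure on $\Z^d$
was constructed in \cite{AJ}. Avalanches are finite for $d\geq3$ \cite{JR},
and their exponents are known for $d\geq5$ \cite{Hut}; see \cite{LLS} for
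$d=3$. On $\Z^2$, the lattice of the original simulations, finiteness was
proved only recently by Bou-Rabee \cite{BR}, who bounds the probability of
reaching distance $r$ by a negative power of $\log r$.

What is known about power laws on $\Z^2$ concerns the {\sl end} of an
avalanche. An avalanche splits into waves \cite{IKP}, and the last wave is a
branch of a uniform spanning tree. This gives the predicted size density
$t^{-11/8}$ for the last wave \cite{DM,IKP}. Bhupatiraju, Hanson and J\'arai
\cite{BHJ} proved the corresponding lower bound $r^{-3/4+o(1)}$ for the
radius. For the last $k$ waves, and for avalanches with at most $k$ waves,
they obtained upper bounds $C_kr^{-\alpha_k}$ with unspecified exponents
$\alpha_1>\alpha_2>\dots>0$. The {\sl beginning} of an avalanche has no such
description by a tree, and as far as we know no polynomial upper bound was
available even for the first wave.

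In this paper we determine the exponents at both ends. For $k=o(\log r)$, the
first $k$ waves and the last $k$ waves reach distance $r$ with probability
$r^{-3/4+o(1)}$. This is also the probability of an avalanche which reaches
distance $r$ and has at most $k$ waves. The main new tool is a Markov
property of the sandpile along a branch of its spanning tree. It allows us to
read the same heights a second time, in an order which displays barriers
against toppling. We do not obtain a polynomial upper bound for avalanches
with an unrestricted number of waves; that problem remains open.

Section 2 recalls the finite volume model and states the results on spanning
trees that we use. Section 3 contains the theorems, and section 4 the proofs.

\section{Finite Volume Abelian Sandpiles}
We write $|x|$ for the maximum norm, and measure distances and diameters in
this norm. The box of radius $r$ around $x$ is $B(x,r)$, and $B(r)=B(0,r)$.
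The number of neighbors of $y$ in a set $A$ is $\deg_A(y)$.

\subsection{Configurations, Stationary Measure}
Let $V=B(L)$, and merge all sites outside $V$ into one vertex, the {\sl
sink}. A stable configuration is a map $\eta:V\to\{1,2,3,4\}$. A site with
more than four grains {\sl topples} by giving one grain to each neighbor, and
grains sent to the sink are lost. Adding a grain at $0$ and toppling until
the configuration is stable defines the operator $a_0$. The stationary
measure $\mu_V$ is uniform on the recurrent configurations and is invariant
under $a_0$ \cite{Dhar}. As $L\uparrow\infty$ it converges weakly to a
measure $\mu$ \cite{AJ}. We mostly work with the {\sl deficit}
\[
D=4-\eta .
\]

\subsection{Waves}
Add a grain at $0$. If $0$ is unstable, topple it once and then stabilize all
other sites. The sites which have toppled form the first {\sl wave} $W_1$. If
$0$ is again unstable, repeat this to obtain $W_2$, and so on. A site topples
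at most once in each wave \cite{IKP}. We call $N$ the number of waves, and
put $W_j=\emptyset$ unless $1\leq j\leq N$.

\subsection{Burning Algorithm}\label{burning}
Consider a finite connected graph with a sink, and a function $D$ from the
other vertices to $\{0,1,2,\dots\}$. Initially only the sink is burnt, and a
vertex $v$ may burn once it has more than $D(v)$ edges to burnt vertices. We
call $D$ {\sl burnable} if all vertices burn. A configuration on $V$ is
recurrent if and only if its deficit is burnable \cite{Dhar,MD}.

A spanning tree is always oriented towards the sink, so that every other
vertex issues one {\sl arrow}. The {\sl ray} of $v$ is the path which starts
at $v$ and follows the arrows. A {\sl directed path} is a finite piece of a
ray. The {\sl past} of a set $A$, written $\past(A)$, consists of the
vertices whose ray meets $A$.

We need the burning bijection of \cite{MD} with a free choice of order, as in
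\cite{CP}. A {\sl rule} selects, as a function of the previous tests and
their outcomes, an untested edge from a burnt vertex to an unburnt vertex
$v$. This test {\sl succeeds} if it is the $(D(v)+1)$-th test at $v$. In that
case $v$ burns and its arrow is drawn along the tested edge.

\begin{proposition}\label{bij}
Every rule defines a bijection from burnable functions to spanning trees.
\end{proposition}

\proof When no test is left, each unburnt $v$ has at most $D(v)$ edges to
burnt vertices. So a burnable $D$ burns completely, and the arrows form a
tree. Conversely, given a tree, run the rule and declare a test at $v$
successful when the edge is the arrow of $v$. All vertices burn. Let $D(v)$
be the number of failed tests at $v$. The two maps are inverse to each
other. \QED

\noindent{\bf Remark.} Say that a rule {\sl postpones} a set $H$ if it tests
a vertex of $H$ only when no other test is available. Then every vertex whose
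ray avoids $H$ burns before the first test in $H$. This device comes from
\cite{JW,GJ}.

\subsection{Some specific results for the square lattice}\label{facts}
Let $\pee_V$ be the uniform measure on spanning trees of $V$ with its sink.
\begin{enumerate}
\item[(T1)] \cite{Pem,BLPS} The measures $\pee_V$ converge weakly to a
translation invariant measure $\pee$ on spanning trees of $\Z^2$ with one
end. We orient the tree towards infinity. Pasts of finite sets are finite,
so the convergence also holds for the arrows. The duals of the absent edges
form the {\sl dual tree}, which has the same law up to a shift.
\item[(T2)] \cite[Propositions 2.8 and 2.10]{BCK} Let $\delta>0$. For all
large $\Lambda$ and all large $\ell$, the following holds with probability at
least $1-\Lambda^{-10}$, simultaneously for all $u\in[\ell,\Lambda^2\ell]$.
Every path of the tree in $B(\Lambda^2\ell)$ with diameter $u$ has between
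$\Lambda^{-\delta}u^{5/4}$ and $\Lambda^{\delta}u^{5/4}$ edges. Every ball
for the tree distance with center in $B(\Lambda^2\ell)$ and radius $u^{5/4}$
has at least $\Lambda^{-\delta}u^2$ vertices.
\item[(T3)] \cite[Theorem 10.7]{Sch} Say that a vertex is in the
{\sl $\ell$-trunk} of a tree if it lies on a path of that tree whose two ends
are at distance at least $\ell$ from it. For fixed $A$, the probability that
the $\ell$-trunks of the tree and of the dual tree come within distance $10$
of each other inside $B(A\ell)$ tends to zero as $\ell\to\infty$.
\end{enumerate}
The error bounds in \cite{BCK} are stretched exponential, and (T2) is a weak
form of them. The exponent $5/4$ is due to Kenyon \cite{Ken}. Statement (T3)
is the lattice form of the theorem that trunk and dual trunk are disjoint in
every subsequential scaling limit.

We also use the following consequence of (T1). Given the arrows issued from
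outside a finite set $Q$, all choices of arrows in $Q$ which create no cycle
are equally likely. This is clear for $\pee_V$, and it passes to $\pee$
because the admissible choices are determined by the arrows in the finite set
$\past(Q)\setminus Q$. Hence, if every tree in an event $E$ can be turned
into a tree in $E'$ by changing only arrows issued from $Q$, then
\begin{equation}\label{energy}
\pee(E)\leq4^{|Q|}\,\pee(E').
\end{equation}

\section{Main results}
\subsection{Notation, definitions}
From now on $\eta$ has law $\mu$, unless a volume $V$ is mentioned. The {\sl
radius} of a family of waves is the supremum of $|x|$ over their sites, and
its {\sl size} is the sum of their cardinalities, i.e.\ the number of
topplings. We denote radius and size by
\begin{itemize}
\item $R_k$ and $S_k$ for the first $k$ waves $W_1,\dots,W_k$,
\item $R_k^*$ and $S_k^*$ for the last $k$ waves $W_{N-k+1},\dots,W_N$,
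\item $R$ and $S$ for the entire avalanche.
\end{itemize}
If the avalanche is infinite we put $R_k^*=S_k^*=0$. This has probability
zero by \cite{BR}, but our proofs do not use that result.

\subsection{Critical exponents}

\begin{theorem}\label{exponents}
Let $k=k(n)\geq1$ satisfy $k(n)=o(\log n)$. As $n\to\infty$, each of
\[
\mu(R_k>n),\qquad\mu(R_k^*>n),\qquad\mu(R>n,\ N\leq k)
\]
equals $n^{-3/4+o(1)}$, and each of
\[
\mu(S_k>n),\qquad\mu(S_k^*>n),\qquad\mu(S>n,\ N\leq k)
\]
equals $n^{-3/8+o(1)}$.
\end{theorem}

This follows from the next two theorems. The first is uniform in the number
of waves.

\begin{theorem}\label{upper}
For every $\eps>0$ there is $C<\infty$ such that for all $k,r\geq1$,
\[
\mu(R_k>r)\leq C^kr^{-3/4+\eps},\qquad\mu(R_k^*>r)\leq C^kr^{-3/4+\eps}.
\]
\end{theorem}

The second shows that avalanches made of a single wave already attain these
exponents.

\begin{theorem}\label{lower}
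For every $\eps>0$ and all large $r$ and $t$,
\begin{equation}\label{lowsum}
\sum_{r<|x|\leq4r}\mu(x\in W_1,\ N=1,\ R<\infty)\geq r^{5/4-\eps},
\end{equation}
\[
\mu(r<R<\infty,\ N=1)\geq r^{-3/4-\eps},\qquad
\mu(t<S<\infty,\ N=1)\geq t^{-3/8-\eps}.
\]
\end{theorem}

\noindent{\bf Remarks.}\\
1. The prediction $\mu(R>r)\approx r^{-1/2}$ of \cite{PKI} was derived by
treating successive waves as nested and decreasing, which would give $R=R_1$.
By Theorem \ref{exponents} that picture and that exponent cannot both be
right. Numerical evidence against the picture was given in \cite{PB}. If the
radius exponent of the avalanche is smaller than $3/4$, then a typical
avalanche of radius larger than $r$ needs at least $c\log r$ waves to get
that far, and at least $c\log r$ further waves to stop.

\noindent 2. The summability condition of \cite{MRS} is stated in terms of
the Green's function, which is infinite on $\Z^2$. For finitely many waves
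its place is taken by $\sum_x\varphi(x)\mu(x\in W_1\cup\dots\cup W_k)<\infty$.
For addition rates $\varphi(x)=(1+|x|)^{-b}$, Theorem \ref{upper} and
(\ref{lowsum}) show that this holds if $b>5/4$ and fails if $b<5/4$.

\subsection{Conditioning on a branch}
The Markov property behind Theorem \ref{upper} holds on every graph.

\begin{proposition}\label{markov}
Let $D$ be a uniformly chosen burnable function on a finite connected graph
with a sink. Fix a rule and a vertex, and let $\gamma$ be the ray of this
vertex in the tree of $D$. Given $\gamma$, the restriction of $D$ to the
complement of $\gamma$ is a uniformly chosen burnable function of the graph
in which $\gamma$ is merged with the sink.
\end{proposition}

\section{Proofs}
We first reduce the theorems to the existence of special arrows in the
spanning tree, which we call valves. Topplings which start behind a valve
cannot get past it in one wave. The rest of the work concerns only the tree.
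A valve has to satisfy a condition at every length scale. We handle the large
scales by an induction based on (T3), and the small scales by a local
modification. Constants $c,C$ may change from line to line, and scale
parameters are integers.

\subsection{Valves and waves}

\noindent{\bf Proof of Proposition \ref{markov}:}\\
Fix $\gamma$. The restriction of a burnable function is burnable when
$\gamma$ is burnt from the start. Moreover $\gamma$ and this restriction
determine the outcome of every test: off $\gamma$ by counting tests, and at a
vertex of $\gamma$ by checking whether the tested edge is its arrow. They
therefore determine the tree. So restriction is injective on the functions
whose tree contains $\gamma$. Trees containing $\gamma$ correspond to
spanning trees of the merged graph, hence by Proposition \ref{bij} this
injection is between sets of equal cardinality. \QED

\begin{definition}
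Let $a\to z_1\to z_2\to z_3\to z_4$ be consecutive arrows of a tree. A {\sl
bypass} of $a\to z_1$ is a directed path with at least two arrows which
contains $a\to z_1$ and whose ends are lattice neighbors. The arrow
$a\to z_1$ is a {\sl valve} if $z_1$ and $z_4$ are neighbors and there is no
bypass.
\end{definition}

The absence of a bypass means that $az_1$ is the only lattice edge between
$\past(a)$ and the ray of $z_1$. We call a set $K\subset V$ {\sl closed} for
$\eta$ if
\[
\deg_K(y)\leq D(y)\qquad\mbox{for all }y\in V\setminus K .
\]

\begin{lemma}\label{confine}
Let $K_1,\dots,K_k$ be closed sets with $0\in K_1$, such that $K_{i+1}$
contains $K_i$ and all its neighbors. Then the first $k$ waves lie in $K_k$.
\end{lemma}

\proof Put $f=\sum_i1_{K_i}$. Suppose that during the first $k$ waves some
site topples more than $f$ times, and let $y$ be the first to do so. Then
$y\neq0$, since $f(0)=k$. Just before this toppling the height of $y$ is at
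most
\[
\eta(y)+\sum_{x\sim y}\big(f(x)-f(y)\big)
\leq\eta(y)+\sum_{i:\,y\notin K_i}\deg_{K_i}(y).
\]
At most one term of the last sum is nonzero, so the height is at most $4$.
This is a contradiction. \QED

\begin{lemma}\label{couple}
There is a coupling of $\eta$ with law $\mu_V$ and a tree $T$ with law
$\pee_V$ such that, for every valve $a\to z_1$ of $T$ on the ray of $0$, the
set $\past(a)$ is closed for $\eta$.
\end{lemma}

\proof We burn twice. The first rule is breadth first: it tests an edge whose
burnt end has the shortest ray, with ties broken in a fixed way. Let
$\gamma=(x_0,x_1,\dots)$ be the resulting ray of $x_0=0$. If $x_{i+1}$ and
$x_{i+4}$ are neighbors, then the edge from $x_{i+4}$ to $x_{i+1}$ is tested
before the edge from $x_{i+2}$, and this test fails. Thus
\begin{equation}\label{uturn}
x_{i+1}\sim x_{i+4}\quad\Longrightarrow\quad D(x_{i+1})\geq1 .
\end{equation}

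Now merge $\gamma$ with the sink and burn $V\setminus\gamma$ again. Give
$x_j$ the label $j$ and the original sink the label $\infty$. A vertex which
burns inherits the label at the other end of its arrow. The second rule tests
an edge whose burnt end has the smallest label. Let $T$ consist of $\gamma$
and the arrows of the second burning. By Propositions \ref{bij} and
\ref{markov}, $T$ is, given $\gamma$, uniform among the trees containing
$\gamma$. So $T$ has law $\pee_V$.

Let $K$ be the past of $x_i$ in $T$, i.e.\ the set of vertices with label at
most $i$. Consider the first moment at which no test from a label $\leq i$ is
available. The burnt part of $V\setminus\gamma$ is then $K\setminus\gamma$.
At every $y\notin K\cup\gamma$ all edges from $K$ have been tested and have
failed, so $\deg_K(y)\leq D(y)$. If $x_i\to x_{i+1}$ is a valve, the only
edge from $K$ to $\gamma\setminus K$ ends at $x_{i+1}$, and (\ref{uturn})
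applies. Hence $K$ is closed. \QED

For the last waves no valves are needed. We use the inverse avalanches of
\cite{DM} together with the anchored bijection of \cite{GJ}.

\begin{lemma}\label{last}
There is a coupling of $\eta$ with law $\mu_V$ and a tree with law $\pee_V$
which has the following property. If
$1\leq\rho_1<\rho_1'<\rho_2<\dots<\rho_k<\rho_k'$ and
$\past(B(\rho_i))\subset B(\rho_i')$ for all $i$, then the last $k$ waves lie
in $B(\rho_k')$.
\end{lemma}

\proof Take the tree of $a_0\eta$ for a rule which tests a vertex of largest
possible norm. This rule postpones every box $B(\rho)$. We show by induction
on $i$ that $W=W_{N+1-i}$ lies in $B(\rho_i')$.

The later waves lie in $B(\rho_i-1)$, so the configuration left by $W$ agrees
with $a_0\eta$ outside $B(\rho_i)$. A site $y\in W\setminus\{0\}$ is stable
before the wave, and loses one grain for each edge leading out of $W$. Its
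deficit after the wave is at least the number of these edges. Consequently no
site of $W\setminus B(\rho_i)$ can be the first site of $W$ to burn in
$a_0\eta$. By the remark in section \ref{burning},
$W\subset\past(B(\rho_i))$. \QED

The next lemma goes in the opposite direction. It starts from the
correspondence between waves and two-component forests of \cite{IKP}.

\begin{lemma}\label{single}
For every finite set $P$ containing $0$,
\[
\mu(W_1=P,\ N=1)\geq\tfrac1{12}\,
\pee\big(\past(0)=P,\mbox{ the arrow of $0$ is a valve}\big).
\]
\end{lemma}

\proof We first work in a large box $V$. Take a tree in the event on the
right, with valve $0\to z$. Its part in $P$ is a spanning tree of the graph
$P$ with sink $0$. It corresponds, by any fixed rule, to a burnable function
$D^{\rm in}$. The part outside $P$ is a spanning tree of the graph with $P$
deleted. Let $D^{\rm out}$ correspond to it by a rule which postpones the
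neighbors of $P$. Define
\[
D(0)=0,\qquad D(z)=1,\qquad D=D^{\rm in}\mbox{ on }P\setminus\{0\},\qquad
D=D^{\rm out}+\deg_P\mbox{ elsewhere}.
\]

This function is burnable in $V$. Indeed, the vertices which burn for
$D^{\rm out}$ before the first test at a neighbor of $P$ also burn for $D$.
Since there is no bypass, they include all vertices after $z$ on its ray, and
two of these are neighbors of $z$. So $z$ burns, then $0$, and then all of
$P$. The remaining vertices burn as they do for $D^{\rm out}$.

Add a grain at $0$ to $\eta=4-D$. The sites of $P$ topple in the order in
which they burn for $D^{\rm in}$. As $\deg_P(z)=1$, the set $P$ is closed,
and so $W_1=P$. The origin gets back at most three grains, whence $N=1$. The
tree can be recovered from $\eta$, $z$ and $D^{\rm out}(z)\in\{0,1,2\}$, so
at most $12$ trees give the same $\eta$. This proves the inequality in $V$.

Finally let $V\uparrow\Z^2$. The event on the left is local. The event on the
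right is decided by the arrows in the past of a large box around $P$. Up to a
null set it is therefore a countable union of local events, and Fatou's lemma
applies. \QED

\subsection{Decoupling and crossings}
The following lemma is our substitute for independence. A related absolute
continuity result, for changes of the domain, is proved in \cite{BL}.

\begin{lemma}\label{mix}
There is $C_0\geq1$ with the following property. If $E$ depends on the arrows
issued from $B(x,s)$, and $E'$ on finitely many arrows issued from outside
$B(x,4s)$, where $s\geq1$, then
\[
\pee(E\cap E')\leq C_0\,\pee(E)\pee(E').
\]
\end{lemma}

\proof It is enough to take $x=0$ and to treat $\pee_V$ for large $V$. The
symbol $\asymp$ means that a ratio is bounded above and below by absolute
constants. Put $I=B(s)$ and $O=V\setminus B(4s)$. Let $t$ and $t'$ be
choices of arrows on $I$ and on $O$, each without cycles. It suffices to show
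that $\pee_V(t,t')\asymp f(t)g(t')$ for some functions $f,g$.

Consider the Markov chain which follows $t$ on $I$, follows $t'$ on $O$, is
simple random walk in between, and is killed at the sink. By the matrix-tree
theorem, $\pee_V(t,t')$ is proportional to $\det(1-p)$, where $p$ is the
transition matrix. Take the Schur complement with respect to the annulus.
The rows indexed by $I$ then depend only on $t$, and those indexed by $O$
only on $t'$. Factoring out the two diagonal blocks gives
\begin{equation}\label{schur}
\pee_V(t,t')=f(t)\,g_0(t')\det(1-HH').
\end{equation}
Here $H(x,y)$ is the probability that the chain started at $x\in I$ enters
$O$ at $y$, and $H'(y,x')$ is the probability that the chain started at
$y\in O$ enters $I$ at $x'$. The matrix $H$ is stochastic and depends only on
$t$, while $H'$ is substochastic and depends only on $t'$.

For $|b|=2s$, let $h(b,y)$ be the probability that simple random walk from
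$b$ enters $O$ at $y$ without visiting $I$. Decomposing the chain into its
excursions from $I$ shows that $H(x,\cdot)$ is a nonnegative combination of
the $h(b,\cdot)$. By the Harnack inequality $h(b,y)\asymp h(b',y)$. So there
is a probability vector $\sigma$, independent of $t$, with
$H(x,y)\asymp\sigma(y)$. Put $M=HH'$, $m=\sigma H'$ and
$e=1-\sum_{x'}m(x')$. Then
\[
M(x,x')\asymp m(x'),\qquad1-\sum_{x'}M(x,x')\asymp e .
\]
We claim that $\det(1-M)\asymp e$. Since $e$ depends only on $t'$, this and
(\ref{schur}) finish the proof.

The claim is clear if $m=0$ or $e=0$. Otherwise the Perron eigenvalue
$\lambda$ of $M$ lies between the smallest and largest row sums, so
$1-\lambda\asymp e$. Its eigenvector $\phi=M\phi/\lambda$ is comparable to a
constant. The stochastic matrix
$\widehat M(x,x')=M(x,x')\phi(x')/(\lambda\phi(x))$ thus has all its rows
comparable to its stationary law $\pi$. Doeblin's argument gives
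$|\widehat M^n(x,x')-\pi(x')|\leq C\theta^n\pi(x')$ for $n\geq1$, with an
absolute $\theta<1$. Therefore
$|\mathrm{Tr}\,M^n-\lambda^n|\leq C\theta^n$, and
\[
\log\det(1-M)=-\sum_{n\geq1}\frac{\mathrm{Tr}\,M^n}{n}=\log(1-\lambda)+O(1).
\]
\QED

\begin{lemma}\label{cross}
Let $\eps>0$. For all large $\Lambda$ and all large $\ell$,
\[
\pee\big(\past(B(\ell))\not\subset B(\Lambda\ell)\big)
\leq\Lambda^{-3/4+\eps}.
\]
\end{lemma}

\proof We may assume $\eps<1$. Take $\delta=\eps/4$ and
$n=\lfloor\Lambda^{-\delta}(\Lambda\ell/2)^{5/4}\rfloor$. Call $v$ {\sl
heavy} if at least $\Lambda^{-\delta}n^{8/5}$ vertices of $\past(v)$ are
within tree distance $2n$ of $v$. By translation invariance the expected
number of such vertices is $2n+1$. Hence
\[
\pee(v\mbox{ is heavy})\leq C\Lambda^{2\delta}(\Lambda\ell)^{-3/4}.
\]
Suppose that the event in (T2) holds and that a directed path runs inside
$B(\Lambda\ell)$ from its boundary to $B(\ell)$. The path has at least $n$
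edges before it first enters $B(2\ell)$, and at least
$\Lambda^{-\delta}\ell^{5/4}$ vertices in $B(2\ell)$. Each such vertex $v$ is
heavy, because $\past(v)$ contains the tree ball of radius $n$ around the
vertex $n$ steps before $v$. By Markov's inequality the probability in the
lemma is at most $\Lambda^{-10}+C\Lambda^{3\delta-3/4}$. \QED

\begin{definition}
A {\sl hook} is a directed path whose ends are within distance $5$ of each
other. A vertex $z$ is {\sl $s$-clear} if no hook of diameter at least $s$
meets $B(z,s)$.
\end{definition}

Every bypass is a hook.

\begin{lemma}\label{hooks}
For fixed $A$, the probability that a hook of diameter at least $\ell$ meets
$B(A\ell)$ tends to zero as $\ell\to\infty$.
\end{lemma}

\proof Fix a large $K$, and suppose that a hook meets $B(A\ell)$ and leaves
$B(2K^2A\ell)$. If it starts outside $B(KA\ell)$, the past of $B(A\ell)$
leaves $B(KA\ell)$. Otherwise it ends in $B(2KA\ell)$, and the past of that
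box leaves $B(2K^2A\ell)$. By Lemma \ref{cross} these cases have total
probability at most $2K^{-1/2}$.

Now consider a hook from $u$ to $v$ inside $B(2K^2A\ell)$, with diameter at
least $\ell$. Then $v$ is in the $\ell/2$-trunk. Join $u$ to $v$ by a
shortest lattice path, which has at most ten edges. One of these edges closes
a cycle of diameter at least $\ell/10$ with the tree. Its dual edge joins the
part of the dual tree inside this cycle to the infinite part outside, so it
meets the $\ell/30$-trunk of the dual tree. By (T3) the probability of this
tends to zero. Finally let $K\to\infty$. \QED

\subsection{Existence of valves}
We first find many clear vertices on every long path. The recursion is of a
kind familiar from percolation theory, see e.g.\ \cite{Gou}.

\begin{lemma}\label{clear}
Let $\eps,\kappa\in(0,1)$ and $A\geq1$. There are $s\geq10$ and $c>0$ such
that for all large $\ell$ the following has probability at least $1-\kappa$:
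every directed path in $B(A\ell)$ of diameter at least $\ell$ has at least
$c\,\ell^{5/4-\eps}$ vertices which are $s$-clear.
\end{lemma}

\proof We choose first $\Lambda$ and then $s$ large, and put
$\ell_j=\Lambda^js$. Say that $z$ {\sl survives level $j$} if no hook with
diameter in $[s,\ell_j)$ meets $B(z,s)$. Let $F_j(x)$ be the event that some
directed path in $B(x,2\ell_j)$, of diameter at least $\ell_j$, has fewer
than $\Lambda^{j(5/4-\eps)}$ vertices surviving level $j$. This event depends
only on the arrows issued from $B(x,4\ell_j)$. Write $p_j$ for its
probability. Every vertex survives level $0$, so $p_0=0$.

Call a point $x\in\ell_j\Z^2\cap B(3\ell_{j+1})$ {\sl bad} if $F_j(x)$
occurs. We claim that $F_{j+1}(0)$ cannot occur when
\begin{enumerate}
\item[(a)] no hook of diameter at least $\ell_j$ meets $B(3\ell_{j+1})$,
\item[(b)] the event in (T2) holds with $\ell=\ell_j$ and $\delta=\eps/3$,
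\item[(c)] any two bad points are within distance $20\ell_j$.
\end{enumerate}
Take a directed path in $B(2\ell_{j+1})$ of diameter at least $\ell_{j+1}$.
By (c) it has a subpath of diameter at least $\ell_{j+1}/3$ which stays at
distance more than $\ell_j$ from all bad points. Cut this subpath into
successive disjoint pieces of diameter $\ell_j$, discarding a last incomplete
piece. Comparing lengths by means of (b), we get at least
$\Lambda^{5/4-2\delta}/8-1\geq\Lambda^{5/4-\eps}$ pieces. Each piece lies in
$B(x,2\ell_j)$, where $x$ is the grid point nearest to its start, and this
$x$ is not bad. So each piece has at least $\Lambda^{j(5/4-\eps)}$ vertices
surviving level $j$. By (a) these also survive level $j+1$, which proves the
claim.

By Lemma \ref{hooks} we can take $s$ so large that (a) fails with probability
at most $\Lambda^{-10}$, for all $j$. Lemma \ref{mix} bounds the probability
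that (c) fails. We obtain
\[
p_{j+1}\leq2\Lambda^{-10}+C\Lambda^4p_j^2
\]
with an absolute constant $C$. For large $\Lambda$, induction gives
$p_j\leq3\Lambda^{-10}$ for all $j$.

Given $\ell$, choose $j$ with $\ell_j\leq\ell<\ell_{j+1}$. Outside an event
of probability $CA^2\Lambda^{-8}$, which we may assume is below $\kappa/2$,
no $F_j(x)$ with $x\in\ell_j\Z^2\cap B(2A\ell)$ occurs. By Lemma \ref{hooks},
with probability tending to one, every vertex of $B(A\ell)$ which survives
level $j$ is $s$-clear. Since
$\Lambda^{j(5/4-\eps)}\geq c\,\ell^{5/4-\eps}$, the lemma follows. \QED

Near a clear vertex a valve can be built by a local modification, in the
spirit of \cite{AG}.

\begin{lemma}\label{surgery}
Let $s\geq10$, and let $z$ be an $s$-clear vertex on the ray of some
$x\notin B(z,s)$. By changing only arrows issued from $B(z,s)$ one can obtain
a tree with the following properties.
\begin{enumerate}
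\item The ray of $x$ is unchanged up to a vertex $a\in B(z,s)$, and the new
arrow of $a$ is a valve.
\item An arrow issued at distance more than $4s$ from $a$ is a valve of the
new tree only if it was a valve of the old tree.
\end{enumerate}
\end{lemma}

\proof Let $Q$ be $B(z,s)$ without its four corners. Let $a$ and $b$ be the
first and the last vertex of $Q$ on the ray of $x$. Both lie on the sides of
the square. The path from $a$ to $b$ passes through $z$, so it has diameter
at least $s$. As $z$ is clear, $|a-b|>5$.

Let $z_1$ and $z_4$ be the vertices one and two steps inwards from $a$.
Complete them to a unit square $z_1z_2z_3z_4$ on the side facing the middle
of that side of $Q$. The set $B(z,s-1)\setminus\{z_1,z_2,z_3\}$ is connected
and contains the inner neighbor of $b$. We can therefore draw a new directed
path
\[
a\to z_1\to z_2\to z_3\to z_4\to\dots\to b
\]
whose intermediate vertices lie in $B(z,s-1)$. Keep the arrow of $b$. Attach
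the other vertices of $Q$ to this path by arrows within the connected set
$Q\setminus\{a\}$. All of $Q$ now leads to $b$, whose ray does not return to
$Q$. So no cycle is created.

1. The new past of $a$ consists of the vertices whose ray first meets $Q$ at
$a$, and is contained in the old past. Its only edge to $B(z,s-1)$ is $az_1$.
An edge from it to the ray of $b$ would give, in the old tree, a hook through
$a$ and $z$. This is excluded because $z$ is clear. Hence $a\to z_1$ is a
valve.

2. Such an arrow is issued at distance more than $2s$ from $B(z,s)$, so it
and the next three arrows are unchanged. If it had a bypass in the old tree,
this bypass avoided $B(z,s)$, again because $z$ is clear. The bypass is
therefore still present. \QED

\begin{proposition}\label{valves}
For fixed $A$, with probability tending to one as $\ell\to\infty$, every
directed path in $B(A\ell)$ of diameter at least $\ell$ contains a valve.
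\end{proposition}

\proof Fix $\kappa>0$. By Lemma \ref{clear} there are $s$ and $c$ such that,
outside an event of probability $\kappa$, every directed path in $B(A\ell)$
of diameter at least $\ell/8$ has at least $c\,\ell^{9/8}$ vertices which are
$s$-clear. The constants below may depend on $s$ and $A$.

Let $E_z$ be the event that $z$ is $s$-clear and is the end of a directed
path without valves which starts at distance at least $\ell/3$ from $z$. A
directed path of diameter at least $\ell$ has a subpath of diameter at least
$\ell/8$ which stays at distance at least $\ell/3$ from the starting point.
Hence the probability that the conclusion fails is at most
\begin{equation}\label{fail}
\kappa+C\ell^{-9/8}\sum_{z\in B(A\ell)}\pee(E_z).
\end{equation}

Call a vertex $a$ {\sl lonely} if its arrow is a valve, and $a$ is the end of
a directed path with $\lfloor\ell/4\rfloor$ arrows on which all valves are
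issued from $B(a,4s)$. By Lemma \ref{surgery} and (\ref{energy}),
\[
\pee(E_z)\leq C\,\pee\big(B(z,s)\mbox{ contains a lonely vertex}\big).
\]
Choose one such path for each lonely vertex. Consider the lonely vertices
whose paths contain a given vertex $w$. They all lie on the ray of $w$, hence
on the path of the last one among them. So there are at most $(8s+1)^2$ of
them. The paths thus have bounded overlap, and $B(2A\ell)$ contains at most
$C\ell^2/\ell$ lonely vertices.

It follows that the sum in (\ref{fail}) is at most $C\ell$. Let
$\ell\to\infty$ and then $\kappa\to0$. \QED

\subsection{Upper bounds}
Consider an annulus $B(\Lambda\rho)\setminus B(\rho)$, and directed paths
which use only arrows issued from it. An {\sl inward crossing} is such a path
from a vertex of norm $\Lambda\rho$ to $B(\rho)$. An {\sl outward crossing}
is such a path from a vertex of norm $\rho+1$ to the complement of
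$B(\Lambda\rho)$. The annulus is {\sl simple} if it has no inward crossing
and all its outward crossings end with the same arrow.

\begin{lemma}\label{simple}
Let $\eps>0$. For all large $\Lambda$ and all large $\rho$, the annulus fails
to be simple with probability at most $\Lambda^{-3/4+\eps}$.
\end{lemma}

\proof Suppose that two outward crossings end with different arrows. They are
disjoint inside the annulus, so the tree path between their starting points
leaves $B(\Lambda\rho)$. Join these points by a lattice path in $B(\rho+1)$.
One of its edges closes a cycle with the tree which leaves $B(\Lambda\rho)$.
The rays of all dual vertices inside this cycle pass through the dual of that
edge.

Thus, if the annulus is not simple, the past of $B(2\rho)$ leaves
$B(\Lambda\rho/2)$ in the tree or in the dual tree. Apply Lemma \ref{cross}
with $\eps/2$ to both. \QED

Put $M=(4\Lambda)^m$. The {\sl shell}
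$\mathcal S(\ell)=B(M\ell/4)\setminus B(\ell)$ contains the $m$ annuli with
inner radii $\rho=(4\Lambda)^i\ell$, $0\leq i<m$. We call the shell {\sl
good} if
\begin{enumerate}
\item[(i)] at least five of these annuli are simple, and
\item[(ii)] every directed path in the shell of diameter at least $\ell$
contains consecutive arrows $a\to z_1\to z_2\to z_3\to z_4$ such that
$z_1\sim z_4$ and $a\to z_1$ has no bypass inside the shell.
\end{enumerate}
This event depends only on the arrows issued from the shell.

\begin{lemma}\label{shell}
If $\mathcal S(\ell)$ is good, in $\Z^2$ or in a large box $V$, then the ray
of $0$ contains a valve $a\to z_1$ with
$B(\ell)\subset\past(a)\subset B(M\ell/4)$.
\end{lemma}

\proof Let $A_1,\dots,A_5$ be simple annuli, numbered outwards. Apply (ii) to
a crossing of $A_3$ by the ray of $0$. This gives an arrow $a\to z_1$ with
$a\in A_3$.

Every ray from $B(\ell)$ crosses $A_2$, and so joins the ray of $0$ before
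$a$. Hence $B(\ell)\subset\past(a)$. Since $A_4$ has no inward crossing,
$\past(a)$ does not extend beyond $A_4$.

Suppose that $a\to z_1$ has a bypass, from $u$ to $v$. Its part up to $a$
lies in $\past(a)$. So $v$, being a neighbor of $u$, lies in the hole of
$A_5$, and the part after $a$ cannot go beyond $A_5$. Likewise the part after
$a$ cannot enter the hole of $A_2$. So $u$ lies beyond $A_1$, and the part up
to $a$ cannot enter the hole of $A_1$. The bypass is therefore inside the
shell, contrary to (ii). \QED

\noindent{\bf Proof of Theorem \ref{upper}:}\\
We may assume that $\eps$ is small. By Lemmas \ref{simple} and \ref{mix},
condition (i) fails with probability at most
$m^4(C_0\Lambda^{-3/4+\eps})^{m-4}$. By Proposition \ref{valves}, applied
with $\ell/2$, the probability that (ii) fails tends to zero as
$\ell\to\infty$. Choosing $\Lambda$, then $m$, and then $\ell_0$ large, we
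obtain $2C_0\leq M^\eps$ and
\[
\pee\big(\mathcal S(\ell)\mbox{ is not good}\big)\leq M^{-3/4+3\eps}
\qquad\mbox{for all }\ell\geq\ell_0 .
\]
Let $n=\lfloor\log_M(r/\ell_0)\rfloor$. If $n<k$ the theorem holds trivially
for large $C$. Otherwise let $G$ be the event that at least $k$ of the shells
$\mathcal S(M^i\ell_0)$, $0\leq i<n$, are good. Again by Lemma \ref{mix},
\[
\pee(G^c)\leq2^n\big(C_0M^{-3/4+3\eps}\big)^{n-k}
\leq M^kM^{-n(3/4-4\eps)}\leq C^kr^{-3/4+4\eps}.
\]

If the tree of Lemma \ref{couple} is in $G$, then Lemma \ref{shell} provides
$k$ closed subsets of $B(r)$ as in Lemma \ref{confine}, and $R_k\leq r$. If
the tree of Lemma \ref{last} is in $G$, take one simple annulus from each of
$k$ good shells to get $R_k^*\leq r$. Thus for large $V$,
\[
\mu_V(R_k>r)\leq\pee_V(G^c),\qquad\mu_V(R_k^*>r)\leq\pee_V(G^c).
\]
The events $G$ and $\{R_k>r\}$ are local. The event $\{R_k^*>r\}$ is a
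countable union of local events, one for each finite sequence of waves. Let
$V\uparrow\Z^2$ and rename $\eps$. \QED

\subsection{Lower bounds}

\noindent{\bf Proof of Theorem \ref{lower}:}\\
Fix a small $\eps>0$. The ray of $0$ contains a path of diameter at least $r$
in $\{2r\leq|z|\leq3r\}$. Lemma \ref{clear} with $\kappa=1/2$ gives an $s$
such that
\[
\sum_{2r\leq|z|\leq3r}\pee\big(z\mbox{ is $s$-clear},\ 0\in\past(z)\big)
\geq c\,r^{5/4-\eps}.
\]
By Lemma \ref{surgery} with $x=0$, and (\ref{energy}), we get for large $r$
\[
\sum_{r<|a|\leq4r}\pee\big(\mbox{the arrow of $a$ is a valve},\
0\in\past(a)\big)\geq c\,r^{5/4-\eps}.
\]
Translate $a$ to the origin and apply Lemma \ref{single}. Let $X$ be the
number of sites of $W_1$ in $B(4r)\setminus B(r)$ if $N=1$ and $R<\infty$,
and let $X=0$ otherwise. We have shown that
\[
\int X\,d\mu\geq c\,r^{5/4-\eps}.
\]
As $\eps$ is arbitrary, this is (\ref{lowsum}). Since $X\leq81r^2$, it also
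gives the bound on the radius.

For the size, write
\[
\int X\,d\mu\leq r^{2-3\eps}\mu(R_1>r)+81r^2\,\mu(X>r^{2-3\eps}).
\]
By Theorem \ref{upper} the first term is at most $Cr^{5/4-2\eps}$. Hence
$\mu(X>r^{2-3\eps})\geq c\,r^{-3/4-\eps}$ for large $r$. Take
$r=\lceil t^{1/(2-3\eps)}\rceil$, and use again that $\eps$ is arbitrary.
\QED

\noindent{\bf Proof of Theorem \ref{exponents}:}\\
Since $k=o(\log n)$ we have $C^k=n^{o(1)}$. On $\{N\leq k\}$ we have $R=R_k$
and $S=S_k$. Moreover $S_k\leq k(2R_k+1)^2$ and $S_k^*\leq k(2R_k^*+1)^2$. So
Theorem \ref{upper} gives the six upper bounds. For a finite avalanche with
$N=1$ the three radii coincide, and so do the three sizes. Theorem
\ref{lower} therefore gives the six lower bounds. \QED

\begin{thebibliography}{99}
\bibitem{AG} M. Aizenman, G. Grimmett, Strict monotonicity for critical
points in percolation and ferromagnetic models, {\it J. Stat. Phys.} {\bf 63}
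(1991).
\bibitem{AJ} S. R. Athreya, A. A. J\'arai, Infinite volume limit for the
stationary distribution of Abelian sandpile models, {\it Comm. Math. Phys.}
{\bf 249} (2004); erratum {\bf 264} (2006).
\bibitem{BTW} P. Bak, C. Tang, K. Wiesenfeld, Self-organized criticality: an
explanation of the $1/f$ noise, {\it Phys. Rev. Lett.} {\bf 59} (1987).
\bibitem{BL} A. Bannier, B. Laslier, Does a portion of dimer configuration
determines its domain of definition?, arXiv:2210.13398.
\bibitem{BCK} M. T. Barlow, D. A. Croydon, T. Kumagai, Subsequential scaling
limits of simple random walk on the two-dimensional uniform spanning tree,
{\it Ann. Probab.} {\bf 45} (2017).
\bibitem{BLPS} I. Benjamini, R. Lyons, Y. Peres, O. Schramm, Uniform spanning
forests, {\it Ann. Probab.} {\bf 29} (2001).
\bibitem{BHJ} S. Bhupatiraju, J. Hanson, A. A. J\'arai, Inequalities for
critical exponents in $d$-dimensional sandpiles, {\it Electron. J. Probab.}
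{\bf 22} (2017).
\bibitem{BR} A. Bou-Rabee, Sandpile avalanches in two dimensions are finite,
arXiv:2610.13940.
\bibitem{CP} D. Chebikin, P. Pylyavskyy, A family of bijections between
$G$-parking functions and spanning trees, {\it J. Combin. Theory A} {\bf 110}
(2005).
\bibitem{Dhar} D. Dhar, Self-organized critical state of sandpile automaton
models, {\it Phys. Rev. Lett.} {\bf 64} (1990).
\bibitem{DM} D. Dhar, S. S. Manna, Inverse avalanches in the Abelian sandpile
model, {\it Phys. Rev. E} {\bf 49} (1994).
\bibitem{GJ} S. L. Gamlin, A. A. J\'arai, Anchored burning bijections on
finite and infinite graphs, {\it Electron. J. Probab.} {\bf 19} (2014).
\bibitem{Gou} J.-B. Gou\'er\'e, Subcritical regimes in the Poisson Boolean
model of continuum percolation, {\it Ann. Probab.} {\bf 36} (2008).
\bibitem{Hut} T. Hutchcroft, Universality of high-dimensional spanning
forests and sandpiles, {\it Probab. Theory Related Fields} {\bf 176} (2020).
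\bibitem{IKP} E. V. Ivashkevich, D. V. Ktitarev, V. B. Priezzhev, Waves of
topplings in an Abelian sandpile, {\it Physica A} {\bf 209} (1994).
\bibitem{JR} A. A. J\'arai, F. Redig, Infinite volume limit of the Abelian
sandpile model in dimensions $d\geq3$, {\it Probab. Theory Related Fields}
{\bf 141} (2008).
\bibitem{JW} A. A. J\'arai, N. Werning, Minimal configurations and sandpile
measures, {\it J. Theoret. Probab.} {\bf 27} (2014).
\bibitem{Ken} R. Kenyon, The asymptotic determinant of the discrete
Laplacian, {\it Acta Math.} {\bf 185} (2000).
\bibitem{LLS} X. Li, R. Liu, D. Shiraishi, Tail exponents of the
three-dimensional uniform spanning tree and Abelian sandpile,
arXiv:2605.19419.
\bibitem{MRS} C. Maes, F. Redig, E. Saada, The Abelian sandpile model on an
infinite tree, {\it Ann. Probab.} {\bf 30} (2002).
\bibitem{MD} S. N. Majumdar, D. Dhar, Equivalence between the Abelian
sandpile model and the $q\to0$ limit of the Potts model, {\it Physica A}
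{\bf 185} (1992).
\bibitem{PB} M. Paczuski, S. Boettcher, Avalanches and waves in the Abelian
sandpile model, {\it Phys. Rev. E} {\bf 56} (1997).
\bibitem{Pem} R. Pemantle, Choosing a spanning tree for the integer lattice
uniformly, {\it Ann. Probab.} {\bf 19} (1991).
\bibitem{PKI} V. B. Priezzhev, D. V. Ktitarev, E. V. Ivashkevich, Formation
of avalanches and critical exponents in an Abelian sandpile model, {\it Phys.
Rev. Lett.} {\bf 76} (1996).
\bibitem{Sch} O. Schramm, Scaling limits of loop-erased random walks and
uniform spanning trees, {\it Israel J. Math.} {\bf 118} (2000).
\end{thebibliography}

\end{document}
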